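\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}

\newcommand\FF{\mathbb F}
\newcommand\NN{\mathbb N}
\newcommand\fa{\mathfrak a}
\newcommand\fb{\mathfrak b}
\newcommand\fc{\mathfrak c}
\newcommand\fs{\mathfrak s}
\newcommand\fu{\mathfrak u}

\DeclareMathOperator\GL{GL}
\DeclareMathOperator\M{M}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\im{im}
\DeclareMathOperator\codim{codim}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{ques}[equation]{Question}

\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Conjugacy classes in unipotent radicals]
{Counting conjugacy classes in parabolic unipotent radicals by Gaussian
elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}


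\begin{document}

\begin{abstract}
Let $U$ be the unipotent radical of a parabolic subgroup of $\GL_n(q)$ with
at most five diagonal blocks. Goodwin and R\"ohrle proved that the number of
conjugacy classes of $U$ is given by an integer polynomial in $q$. We give a
short proof that uses only linear algebra. It also shows that the
coefficients are nonnegative when the polynomial is written in powers of
$q-1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a power of a prime $p$, and write $k(G)$ for the number of
conjugacy classes of a finite group $G$. Higman's conjecture \cite{Hi}
predicts that, for the group $U_n(q)$ of upper unitriangular $n\times n$
matrices over $\FF_q$, the number $k(U_n(q))$ depends polynomially on $q$.
A.~Vera-L\'opez and J.~M.~Arregi \cite{VA} confirmed this for $n\le 13$.
I.~Pak and A.~Soffer \cite{PS} reached $n\le 16$, and gave evidence that the
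conjecture fails for large $n$. For related work on parabolic subgroups, see
\cite{Ev}, \cite{HY}, \cite{Ni} and \cite{NW}.

S.~M.~Goodwin and G.~R\"ohrle \cite{GR} raised the following more general
question, in which $O_p(P)$ is the unipotent radical of $P$.

\begin{ques}
\label{Q:number}
Does $k(O_p(P))$ depend polynomially on $q$ for the parabolic subgroups $P$
of $\GL_n(q)$ with given block sizes?
\end{ques}

Their main theorem says that it does, with integer coefficients, when there
are at most five blocks. The purpose of this note is to give an elementary
proof of that theorem, in a slightly stronger form. We write $\NN[q-1]$ for
the set of polynomials in $q-1$ with nonnegative integer coefficients. This
set contains $q$, and is closed under sums and products.

\begin{thm}
\label{thm:main}
Fix $t\le 5$ and integers $n_1,\dots,n_t\ge 0$ with sum $n$. Let $P$ be the
stabilizer in $\GL_n(q)$ of a flag
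$0=V_0\subseteq V_1\subseteq\dots\subseteq V_t=\FF_q^n$ with
$\dim V_i/V_{i-1}=n_i$, and let $U=O_p(P)$. Then $k(U)$ is given, for all
prime powers $q$, by a single polynomial in $\NN[q-1]$. In particular, it is
a polynomial in $q$ with integer coefficients.
\end{thm}

The proof in \cite{GR} rests on the classification of the $P$-conjugacy
classes in $U$ for $t\le 5$, due to L.~Hille and G.~R\"ohrle \cite{HR}. That
classification in turn uses the results of V.~Dlab and C.~M.~Ringel
\cite{DR} on $\Delta$-filtered modules over a quasi-hereditary algebra.
Centralizer orders are then obtained from Auslander--Reiten quivers, and the
coefficients are shown to be integers by means of the Grothendieck trace
formula. None of these results is used here.

Instead, we cut the diagonal into two parts and count commuting pairs of
matrices. The equation for the off-diagonal rectangle is linear. Dualizing
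it and applying Gaussian elimination expresses $k(U)$ as a sum over rook
matrices; this is Proposition~\ref{prop:cut}. If both parts have zero
multiplication, as happens for $t\le 4$, then this sum is visibly a
polynomial. For $t=5$ we cut after the second block, and observe that each
summand reduces to that easy case.

\smallskip

The tools have a long history. The elimination count in
Lemma~\ref{lem:rook} is due to L.~Solomon \cite{So}; see also J.~Haglund
\cite[Thm.~1]{Ha}. Dualizing the off-diagonal rectangle is a counting form
of the little group method of Wigner and Mackey \cite[\S 8.2]{Se}. It was
used by A.~Evseev \cite[\S 5]{Ev} to count conjugacy classes of parabolic
subgroups, and the recursion of Pak and Soffer \cite[\S 4]{PS} for pattern
groups applies the same idea to one column at a time. For three blocks,
positivity in $q-1$ is due to C.~Nien \cite{Ni}, and C.~Nien and C.~Wu
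\cite[\S 3]{NW} study four blocks by the orbit method. What we add is the
observation that two cuts suffice for five blocks. We include proofs of both
tools, so that the argument is self-contained.

\section{Translation to rook matrices}
\label{sec:translation}

In this section we prove the counting formula on which
Theorem~\ref{thm:main} depends. There is no restriction on the number of
blocks until Section~\ref{sec:proof}.

\smallskip

We write $\M_{m,l}$ for the space of $m\times l$ matrices over $\FF_q$, and
$B_l$ for the group of invertible upper triangular matrices in
$\M_l=\M_{l,l}$. Sizes are allowed to be zero. For an algebra $\fa$ of
strictly upper triangular matrices, let $c(\fa)$ be the number of pairs
$(x,y)\in\fa\times\fa$ with $xy=yx$. Since $1+x$ and $1+y$ commute exactly
when $x$ and $y$ do, Burnside's lemma gives
\begin{equation}
\label{e:burnside}
k(1+\fa)=c(\fa)/|\fa|.
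\end{equation}

A \emph{rook matrix} is a matrix $\sigma$ of zeros and ones with at most one
$1$ in each row and column. Let $r(\sigma)$ be its rank. Let $e(\sigma)$ be
the number of positions that lie strictly above a $1$ in the same column, or
strictly to the right of a $1$ in the same row. We call a function $\phi$ on
$\M_{m,l}$ \emph{invariant} if $\phi(bfa)=\phi(f)$ for all $b\in B_m$,
$f\in\M_{m,l}$ and $a\in B_l$.

\begin{lem}
\label{lem:rook}
If $\phi:\M_{m,l}\to\mathbb Q$ is invariant, then
\[
\sum_{f\in\M_{m,l}}\phi(f)
=\sum_\sigma (q-1)^{r(\sigma)}q^{e(\sigma)}\phi(\sigma),
\]
where $\sigma$ runs over the rook matrices in $\M_{m,l}$.
\end{lem}

\begin{proof}
We use induction on $l$, the case $l=0$ being trivial. For
$g\in\M_{m,l-1}$, let $g^{(0)}$ be $g$ with a zero column placed in front.
For $1\le i\le m$ and $g\in\M_{m-1,l-1}$, let $g^{(i)}\in\M_{m,l}$ have a
$1$ in position $(i,1)$, zeros in the rest of row $i$ and column $1$, and
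$g$ in the remaining positions. All the functions $g\mapsto\phi(g^{(i)})$,
for $0\le i\le m$, are invariant.

Consider the matrices $f$ whose first column has its lowest nonzero entry in
row $i$. There are $(q-1)q^{i+l-2}$ choices for column $1$ and row $i$
together. Fix one. Scale row $i$, use it to clear the rest of column $1$,
and then use column $1$ to clear the rest of row $i$. These operations come
from $B_m$ and $B_l$. They take $f$ to some $g^{(i)}$, where $g$ differs
from the corresponding submatrix of $f$ by a matrix that depends only on our
choice. So $g$ runs once through $\M_{m-1,l-1}$, and
\[
\sum_f\phi(f)=\sum_{g\in\M_{m,l-1}}\phi(g^{(0)})
+\sum_{i=1}^m (q-1)q^{i+l-2}\sum_{g\in\M_{m-1,l-1}}\phi(g^{(i)}).
\]
Each rook matrix in $\M_{m,l}$ is uniquely of the form $\tau^{(i)}$, with
$0\le i\le m$ and $\tau$ a rook matrix. Passing from $\tau$ to $\tau^{(i)}$
leaves $r$ and $e$ unchanged if $i=0$, and otherwise increases them by $1$
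and $i+l-2$ respectively. The lemma follows by induction.
\end{proof}

Take a set of positions strictly above the diagonal which contains, with any
position, all those above it and all those to its right. We call the space
of matrices in $\M_l$ supported on this set a \emph{staircase algebra}. It
is an ideal in the algebra of upper triangular matrices, so it is normalized
by $B_l$. The set of positions is regarded as fixed while $q$ varies.

Given staircase algebras $\fa\subseteq\M_l$ and $\fb\subseteq\M_m$, and
given $f\in\M_{m,l}$, define
\begin{align*}
\fa*\fb&=\left\{\begin{pmatrix}s&h\\0&x\end{pmatrix}
\;\middle|\; s\in\fa,\ x\in\fb,\ h\in\M_{l,m}\right\},\\
\fs_f&=\{(s,x)\in\fa\times\fb\mid fs=xf\}.
\end{align*}
Then $\fs_f$ is a subalgebra of $\fa\times\fb$, which we view as the block
diagonal part of $\fa*\fb$. Codimensions are taken in $\fa\times\fb$.

\begin{prop}
\label{prop:cut}
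For each rook matrix $\sigma\in\M_{m,l}$, the integer $\codim\fs_\sigma$ is
independent of $q$ and is at most $e(\sigma)$. Moreover,
\[
k(1+\fa*\fb)=\sum_\sigma (q-1)^{r(\sigma)}\,
q^{e(\sigma)-\codim\fs_\sigma}\,k(1+\fs_\sigma).
\]
\end{prop}

\begin{proof}
An entry of $\sigma s$ is either zero or an entry of $s$. As $s$ is strictly
upper triangular, it can be nonzero only in a position to the right of a $1$
of $\sigma$. Likewise, an entry of $x\sigma$ is either zero or an entry of
$x$, and can be nonzero only above a $1$ of $\sigma$. So $\fs_\sigma$ is
defined by at most $e(\sigma)$ equations, each of which equates two
coordinates or sets one coordinate to zero. The rank of such a system does
not depend on the field. This proves the first assertion.

Two elements $\left(\begin{smallmatrix}s&h\\0&x\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}s'&h'\\0&x'\end{smallmatrix}\right)$ of $\fa*\fb$
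commute if and only if $(s,x)$ commutes with $(s',x')$ and
\[
\lambda(h,h'):=sh'+hx'-s'h-h'x=0.
\]
Fix such a commuting pair $(s,x),(s',x')$, so that
$\lambda:\M_{l,m}\times\M_{l,m}\to\M_{l,m}$ is linear. The trace pairing
identifies $\M_{m,l}$ with the dual of $\M_{l,m}$, and
\[
\tr\bigl(f\lambda(h,h')\bigr)
=\tr\bigl((fs-xf)h'\bigr)-\tr\bigl((fs'-x'f)h\bigr).
\]
Thus $f\in(\im\lambda)^\perp$ exactly when both $(s,x)$ and $(s',x')$ lie in
$\fs_f$. Now $|\ker\lambda|=q^{lm}\,|(\im\lambda)^\perp|$, and summing over
the commuting pairs gives
\[
c(\fa*\fb)=q^{lm}\sum_{f\in\M_{m,l}}c(\fs_f).
\]
For $a\in B_l$ and $b\in B_m$, the map $(s,x)\mapsto(a^{-1}sa,\,bxb^{-1})$
is an algebra isomorphism from $\fs_f$ to $\fs_{bfa}$. Hence
$f\mapsto c(\fs_f)$ is invariant. Apply Lemma~\ref{lem:rook} to it, divide
by $|\fa*\fb|=q^{lm}|\fa\times\fb|$, and use \eqref{e:burnside}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
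\label{sec:proof}

Write $\fu(n_1,\dots,n_t)$ for the staircase algebra of strictly block upper
triangular matrices with diagonal blocks of sizes $n_1,\dots,n_t$. The group
$U$ in Theorem~\ref{thm:main} is conjugate to $1+\fu(n_1,\dots,n_t)$. We
shall reduce the theorem to the following special case of
Proposition~\ref{prop:cut}.

\begin{cor}
\label{cor:zero}
If $\fa$ and $\fb$ are staircase algebras with zero multiplication, then
$k(1+\fa*\fb)\in\NN[q-1]$.
\end{cor}

\begin{proof}
Each group $1+\fs_\sigma$ is abelian, so
$k(1+\fs_\sigma)=q^{\dim\fs_\sigma}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
After adding blocks of size zero, we may assume that $t=5$. Then
$\fu(n_1,\dots,n_5)=\fa*\fb$, where
\[
\fa=\fu(n_1,n_2)\subseteq\M_l
\qquad\text{and}\qquad
\fb=\fu(n_3,n_4,n_5)\subseteq\M_m.
\]
By Proposition~\ref{prop:cut}, it is enough to show that
$k(1+\fs_\sigma)\in\NN[q-1]$ for each rook matrix $\sigma\in\M_{m,l}$.

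Write $\sigma=(\sigma_1\ \sigma_2)$, where $\sigma_i$ has $n_i$ columns, and
let $J_i$ be the set of indices of the nonzero rows of $\sigma_i$. The sets
$J_1$ and $J_2$ are disjoint. Let $v_1,\dots,v_m$ be the standard basis of
$\FF_q^m$, and let $K=\langle v_j\mid j\in J_1\rangle$ be the column space
of $\sigma_1$. An element of $\fa$ has the form
$s=\left(\begin{smallmatrix}0&z\\0&0\end{smallmatrix}\right)$ with
$z\in\M_{n_1,n_2}$ arbitrary, and the equation $\sigma s=x\sigma$ says that
$x\sigma_1=0$ and $x\sigma_2=\sigma_1z$. So $x\in\fb$ is the second
component of an element of $\fs_\sigma$ if and only if
\begin{equation}
\label{e:columns}
xv_j=0\ \text{ for } j\in J_1,
\qquad
xv_j\in K\ \text{ for } j\in J_2.
\end{equation}
The key point is that, if $x$ and $y$ both satisfy \eqref{e:columns}, then
$xyv_j=0$ for all $j\in J_1\cup J_2$.

Let $N_3,N_4,N_5$ be the intervals into which the blocks of $\fb$ divide
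$\{1,\dots,m\}$, and put $D=N_5\cap(J_1\cup J_2)$. For
$(s,x)\in\fs_\sigma$, let $\pi(s,x)$ be the matrix obtained from $x$ by
deleting the rows and columns indexed by $D$. These rows vanish throughout
$\fb$, so $\pi$ is an algebra homomorphism. In a product $xy$ as above the
deleted columns vanish too, and $\fa$ has zero multiplication. Hence two
elements of $\fs_\sigma$ commute if and only if their images under $\pi$
commute. Therefore $c(\fs_\sigma)=|\ker\pi|^2\,c(\im\pi)$, and
\eqref{e:burnside} gives
\begin{equation}
\label{e:pi}
k(1+\fs_\sigma)=q^{\dim\fs_\sigma-\dim\im\pi}\,k(1+\im\pi).
\end{equation}

It remains to identify $\im\pi$. Reorder each of $N_3$ and $N_4$ so that the
elements of $J_1$ come first, then those of $J_2$, and then the rest. This
only conjugates $\im\pi$ by a permutation matrix. The conditions
\eqref{e:columns} concern one column at a time. They do not restrict the
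columns indexed by $N_5\setminus D$, and they say that the $N_3\times N_4$
block of $x$, with rows and columns grouped as just described, has the shape
\[
\begin{pmatrix}0&*&*\\0&0&*\\0&0&*\end{pmatrix}.
\]
The matrices in $\fu(n_3,n_4)$ whose upper right block has this shape form a
staircase algebra $\fc$ with zero multiplication, and its set of positions
does not depend on $q$. We have shown that $\im\pi=\fc*0$, where $0$ is the
zero subalgebra of $\M_{n_5-|D|}$. So $k(1+\im\pi)\in\NN[q-1]$ by
Corollary~\ref{cor:zero}. The exponent in \eqref{e:pi} is nonnegative, and
it is independent of $q$ by Proposition~\ref{prop:cut}. Thus
$k(1+\fs_\sigma)\in\NN[q-1]$, as required.
\end{proof}

\begin{rem}
The proof can be used to compute $k(U)$ by hand. For example, let
$n_1=\dots=n_5=1$, so that $U=U_5(q)$, and put
$\kappa=k(U_3(q))=q^2+q-1$. There are $13$ rook matrices in $\M_{3,2}$, and
each has $\codim\fs_\sigma=e(\sigma)$. Collecting the terms of
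Proposition~\ref{prop:cut} according to $r(\sigma)$ recovers the known value
\begin{align*}
k(U_5(q))&=q\kappa+(q-1)\bigl((q+1)\kappa+q^3+2q^2+q\bigr)
+(q-1)^2\bigl(\kappa+2q^2+2q+1\bigr)\\
&=5(q-1)^4+20(q-1)^3+25(q-1)^2+10(q-1)+1.
\end{align*}
\end{rem}

\end{document}
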